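\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ms}{\mathcal{M}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\arcosh}{\operatorname{arcosh}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[The large area limit of a confined Willmore energy]{The large area limit of the Willmore energy in the class of confined connected surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
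We study connected closed surfaces of area $S$ and least Willmore energy that are embedded in a bounded container. For every container we identify the limit of the energy per unit area, as $S\to\infty$, with the value of a convex problem for vector fields. The proof rests on a Gamma-convergence theorem whose limit is a convex functional on all varifolds, rectifiable or not. In star-shaped containers the limit is the same for every spontaneous curvature, and the phase field model of Dondl, Mugnai and R\"oger attains the same limiting value. For convex containers we determine the order of magnitude of this value. In a nearly round container it is optimal to line the wall. In a flat one, almost minimizers have genus at least proportional to their area, and handles lower the energy by a factor that is unbounded in the aspect ratio.
\end{abstract}
\maketitle

\section{Introduction}
A thin membrane resists bending, and its equilibrium shapes are commonly modelled as minimizers of the Helfrich energy
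\[
\E(\Sigma)\,=\,\int_\Sigma (H-H_0)^2\,d\Ha^2 .
\]
Here $H$ is the sum of the principal curvatures of a closed surface $\Sigma\subset\R^3$, and the constant $H_0$ is the spontaneous curvature. For $H_0=0$ one obtains the Willmore energy $\W$. We do not include a Gaussian curvature term.

Membranes inside a cell often have to fit a large area into a small volume. The standard example is the inner membrane of a mitochondrion, which is enclosed by the outer one and forms many junctions \cite{Man}. With this example in mind, Dondl, Mugnai and R\"oger \cite{DMR} proposed to minimize the bending energy among connected surfaces of given area and free genus in a container. We consider their problem in the regime that the example suggests:\\[2mm]
\text{}\hfill\emph{\begin{minipage}{0.9\textwidth}
Determine, as $S\to\infty$, the least value of $\E$ and the optimal structures among connected closed surfaces of area $S$ that are embedded in $\Omega\subset\R^3$.
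\end{minipage}}\\[2mm]
The classical existence theory \cite{Sim,BK} works at energies too low for self-contact and does not reach this regime. For fixed $S$, phase field approximations based on \cite{RS} were given in \cite{DMR,DLW}, and \cite{DMR} raises the question whether minimizing sequences lose energy in the limit. M\"uller and R\"oger \cite{MR} studied the dependence on $S$ for spheres in the unit ball. They obtain $\W\geq 4S$ by testing the first variation with the position vector, and they show that nested spheres joined by catenoids make this sharp when $S$ is a multiple of $4\pi$. Wojtowytsch \cite{Woj} extended the construction to every genus. For other containers, the ratio of energy and area is estimated in \cite{MR} and by Pozzetta \cite{Poz} through comparison with balls and spheres. Pozzetta also shows that the infimum of this ratio is the threshold beyond which $\W-\lambda\cdot\text{area}$ is unbounded below. To our knowledge, no formula for this constant in a general container was available.

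We prove that the test field argument is always sharp, provided that the field is chosen optimally. The least Willmore energy per unit area converges to the largest $\lambda$ for which some vector field $X$ on $\Omega$ satisfies
\begin{equation}\label{eq:dual}
\dv X-\nu\cdot DX\,\nu\,\geq\,\lambda+\tfrac14 (X\cdot\nu)^2\qquad\text{for all unit vectors }\nu .
\end{equation}
This resembles the description of the first Dirichlet eigenvalue by vector fields \cite{Her}. It allows us to prove that in flat convex containers a large number of junctions is forced by the bending energy alone.

The difficulty lies in the upper bound. After division by $S$ there is no lower density bound, so limits of surfaces need not be rectifiable. We show that the first variation formula is the only restriction on these limits. The mechanism is that a small catenoidal neck between two parallel sheets moves mean curvature from one sheet to the other and itself costs no energy. We start from surfaces with uncontrolled energy, superpose many slightly displaced copies, and use necks to average the mean curvature over all sheets with the same position and tangent plane.

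Several ingredients are borrowed. Doubling by catenoids and desingularization by Scherk surfaces come from gluing constructions for minimal surfaces \cite{KY,Kap}; we only need approximate versions. That a doubled sheet can absorb a spontaneous curvature goes back to examples of Gro{\ss}e-Brauckmann \cite{GB}. Small holes that produce a bulk term are familiar from \cite{CM}. Limit measures are characterized by separation arguments in the theory of Young measures \cite{KP}, and a related realization problem for distributions of tangent planes is studied in \cite{BI}.

\section{The confined minimization problem}
Throughout, $\Omega\subset\R^3$ is open, bounded and connected. We call $\Omega$ \emph{star-shaped} if, for some choice of the origin, $t\overline\Omega\subset\Omega$ for all $0\le t<1$. Convex sets have this property. A \emph{surface} is a smooth immersion of a compact two-dimensional manifold without boundary, possibly disconnected or non-orientable. Its area, counted with multiplicity, is $|\Sigma|$. For a unit normal $\nu$ we write $H=\vec H\cdot\nu$, where $\vec H$ is the mean curvature vector, and $\W(\Sigma)=\int_\Sigma H^2$. Let $\Ms_S$ be the class of connected embedded surfaces in $\Omega$ of area $S$. On this class $\E$ is computed with the inner normal. We set
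\[
m(S):=\inf_{\Ms_S}\W,\qquad m_{H_0}(S):=\inf_{\Ms_S}\E .
\]

Let $Z:=\R^3\times\Sp$, with points $z=(x,\nu)$. The words even and odd refer to the map $\nu\mapsto-\nu$. A \emph{varifold} is an even, finite, nonnegative measure $V$ on $Z$ with compact support. A \emph{pair} $P=(V,J)$ consists of a varifold and an odd finite signed measure with compact support. A surface defines a pair $P_\Sigma=(V_\Sigma,J_\Sigma)$ by
\[
\int\varphi\,dV_\Sigma=\int_\Sigma\varphi(x,\nu)\,d\Ha^2,\qquad \int\psi\,dJ_\Sigma=\int_\Sigma\psi(x,\nu)H\,d\Ha^2
\]
for even $\varphi$ and odd $\psi$. With $\dv_\nu X:=\dv X-\nu\cdot DX\,\nu$, we call a pair \emph{balanced} if
\begin{equation}\label{eq:bal}
\int\dv_\nu X\,dV+\int X\cdot\nu\,dJ=0\qquad\text{for all }X\in C^1(\R^3;\R^3).
\end{equation}
The first variation formula says that $P_\Sigma$ is balanced. We define
\begin{align*}
Q(V,J)&:=\sup_{\psi\in C_c(Z)}\Big(2\int\psi\,dJ-\int\psi^2\,dV\Big),\\
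\F(V)&:=\sup_{X\in C^1_c(\R^3;\R^3)}\int\Big(\dv_\nu X-\tfrac14(X\cdot\nu)^2\Big)\,dV .
\end{align*}
Thus $Q(V,J)=\int h^2\,dV$ if $J=hV$ with $h\in L^2(V)$, and $Q(V,J)=\infty$ otherwise. Both functionals are convex, positively one-homogeneous and weakly lower semicontinuous. The next proposition shows that $\F$ extends the Willmore energy.

\begin{prop}\label{prop:F}
We have $\F(V_\Sigma)\le Q(P_\Sigma)\le\W(\Sigma)$ for every surface. If $\F(V)<\infty$, there is a balanced pair $(V,J)$ with $Q(V,J)=\F(V)$. If $V$ is an integral varifold with weight $\mu$ and weak mean curvature $\vec H\in L^2(\mu)$, then $\F(V)=\int|\vec H|^2d\mu$.
\end{prop}
\begin{proof}
The choice $\psi=-\frac12X\cdot\nu$ gives $\F(V)\le Q(V,J)$ for balanced pairs, and $2\psi H-\psi^2\le H^2$ gives $Q(P_\Sigma)\le\W(\Sigma)$. If $\F(V)<\infty$, then replacing $X$ by its multiples yields
\[
\Big|\int\dv_\nu X\,dV\Big|\le\F(V)^{1/2}\|X\cdot\nu\|_{L^2(V)} .
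\]
The Riesz theorem provides an odd $h$ with $\int h^2dV\le\F(V)$ such that $(V,hV)$ is balanced. Finally, the weak mean curvature of an integral varifold is normal almost everywhere \cite[Theorem 5.8]{Bra}. Hence $\F(V)=\sup_X\int(-\vec H\cdot X^\perp-\frac14|X^\perp|^2)\,d\mu=\int|\vec H|^2d\mu$.
\end{proof}

\section{Large area limit and main results}
Our first two theorems relate the energy per unit area to $\F$. In both, $H_0\in\R$ is arbitrary and measures converge weakly.

\begin{theorem}[Upper bound]\label{thm:upper}
Let $V$ be a varifold of mass one with $\F(V)<\infty$. Assume that $V$ is supported in $\Omega\times\Sp$, or that $\Omega$ is star-shaped and $V$ is supported in $\overline\Omega\times\Sp$. Then for all large $S$ there are $\Sigma_S\in\Ms_S$ such that
\[
\frac1S V_{\Sigma_S}\to V,\qquad \frac1S\E(\Sigma_S)\to\F(V)\qquad\text{as }S\to\infty .
\]
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
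Let $S_k\to\infty$ and $\Sigma_k\in\Ms_{S_k}$. A subsequence of $V_{\Sigma_k}/S_k$ converges to a varifold $V$ of mass one supported in $\overline\Omega\times\Sp$, and along any such subsequence
\[
\F(V)\le\liminf_{k\to\infty}\frac1{S_k}\E(\Sigma_k).
\]
\end{theorem}

In a star-shaped container, $\E/S$ therefore Gamma-converges to $\F$. In particular, the limits of almost minimizers are exactly the minimizers of $\F$ among varifolds of mass one in $\overline\Omega$. To describe the minimal value, let $\Lambda(\Omega)$ be the supremum of all $\lambda$ for which there is an $X\in L^2_{\rm loc}(\Omega;\R^3)$ that satisfies \eqref{eq:dual} in the sense of distributions in $\Omega$, for every $\nu\in\Sp$.

\begin{theorem}[Minimal energy]\label{thm:value}
The supremum $\Lambda(\Omega)$ is finite and attained. Every surface in $\Omega$ satisfies $\W(\Sigma)\ge\Lambda(\Omega)|\Sigma|$, and
\[
\lim_{S\to\infty}\frac{m(S)}S=\Lambda(\Omega).
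\]
If $\Omega$ is star-shaped, then also $m_{H_0}(S)/S\to\Lambda(\Omega)$ for every $H_0\in\R$.
\end{theorem}

For star-shaped containers this identifies the threshold constant of \cite{Poz}, which equals $\Lambda(\Omega)/4$ in the normalization used there. The formula also shows that the nature of the optimal structures depends on the container.

\begin{theorem}[Convex containers]\label{thm:convex}
\emph{(i)} If $\partial\Omega$ is smooth and sufficiently close to the unit sphere in $C^5$, then $\Lambda(\Omega)=\W(\partial\Omega)/|\partial\Omega|$.

\emph{(ii)} Let $\Omega$ be convex and let $a_1\le a_2\le a_3$ be the semi-axes of its John ellipsoid. With universal constants $c,C>0$,
\begin{equation}\label{eq:scaling}
c\,a_1^{-2/3}a_2^{-4/3}\le\Lambda(\Omega)\le C\,a_1^{-2/3}a_2^{-4/3},
\end{equation}
whereas every $\Sigma\in\Ms_S$ of genus $g$ satisfies
\begin{equation}\label{eq:genus}
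\W(\Sigma)+8\pi g\ge\frac{c\,S}{a_1a_2}.
\end{equation}
\end{theorem}

By (i), nested copies of the wall are asymptotically optimal in nearly round containers, in line with an expectation stated in \cite{MR}. By (ii), surfaces of genus $o(S)$ miss the optimal energy by a factor of order at least $(a_2/a_1)^{1/3}$. If $a_2/a_1$ exceeds a universal constant and $S$ is large, every $\Sigma\in\Ms_S$ with $\W(\Sigma)\le2m(S)$ has genus at least $cS/(16\pi a_1a_2)$.

We also obtain the following information for fixed area.

\begin{corollary}\label{cor:pf}
Let $\Omega$ be star-shaped with smooth boundary, and let $\E_{\eps,S}$ be the phase field energy of \cite[Section 3]{DMR} for the area $S$. Then
\[
\Lambda(\Omega)S\le\liminf_{\eps\to0}\inf\E_{\eps,S}\le\limsup_{\eps\to0}\inf\E_{\eps,S}\le m(S).
\]
Every varifold limit $\mu$ of a minimizing sequence for $\W$ in $\Ms_S$ satisfies $\Lambda(\Omega)S\le\int|\vec H|^2d\mu\le m(S)$.
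\end{corollary}

Since $m(S)=\Lambda(\Omega)S+o(S)$, the phase field model gives the correct minimal energy to leading order, and a minimizing sequence loses at most $o(S)$ of its energy. We do not decide whether this loss vanishes for fixed $S$, and we obtain no rate in $S$.

\section{Construction of a recovery sequence}
We first approximate $V$ by immersed surfaces. We then remove self-intersections, and finally adjust the spontaneous curvature, the connectedness and the area. All cut-off functions are smooth and obey the natural derivative bounds for the width of their transition region.

For a bounded open set $U\subset\R^3$, let $\K(U)$ be the set of all $(P,e)$, with $P$ a pair and $e<\infty$, for which there are surfaces $\Sigma_k\subset U$ and $t_k>0$ with
\[
t_kP_{\Sigma_k}\to P,\qquad\limsup_{k\to\infty}t_k\W(\Sigma_k)\le e .
\]
The total variation of $J_\Sigma$ is at most $(|\Sigma|\W(\Sigma))^{1/2}$. A diagonal argument therefore shows that $\K(U)$ is closed under weak convergence of $P$ together with convergence of $e$. Since abstract disjoint unions of surfaces are surfaces, any combination of the $P_\Sigma$ with commensurable positive weights is again of the form $tP_\Sigma$.

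The group $G$ of orientation preserving rigid motions acts transitively on $Z$ and preserves $dz=dx\,d\Ha^2(\nu)$. A \emph{mollifier} is a smooth, compactly supported probability density $\rho$ on $G$ with $\rho(\mathrm{id})>0$. If $\gamma$ has law $\rho$, then $\gamma z'$ has a density $\omega(\cdot,z')$. Indeed, $\omega(gz_0,g'z_0)$ is a constant multiple of the average of $\rho(g\beta g'^{-1})$ over the stabilizer $\{\beta\}\cong SO(2)$ of $z_0$. Hence $\omega$ is smooth and $\omega(z,z)>0$. For a measure $\alpha$ on $Z$ let
\[
\rho*\alpha:=\int_G\gamma_\#\alpha\,\rho(\gamma)\,d\gamma,\qquad\text{with density }\int\omega(\cdot,z')\,d\alpha(z').
\]
Convexity and invariance of $Q$ give $Q(\rho*P)\le Q(P)$. Moreover $\rho*P\to P$ as $\spt\rho$ shrinks to the identity.

We begin with an approximation that gives no control of the energy.

\begin{lemma}\label{lem:HB}
Let $P=(V,J)$ be balanced and supported in $U\times\Sp$, and let $\rho$ be a mollifier. There are surfaces $\Sigma_k\subset U$ and $t_k>0$ such that the densities of $t_k\,\rho*P_{\Sigma_k}$ converge uniformly to those of $\rho*P$.
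\end{lemma}
\begin{proof}
All these densities are supported in one compact set, and the uniform closure of $\{t\,\rho*P_\Sigma\}$ is a convex cone. If it does not contain $\rho*P$, the Hahn--Banach theorem provides two measures that separate. Integrating $\omega$ against them, we obtain smooth functions $\varphi,\psi$ on $Z$ with
\begin{equation}\label{eq:sep}
\int\varphi\,dV+\int\psi\,dJ<0\le\int\varphi\,dV_\Sigma+\int\psi\,dJ_\Sigma\qquad\text{for all }\Sigma\subset U .
\end{equation}
We may take $\varphi$ even and $\psi$ odd.

Fix $x_0\in U$ and a smooth function $u$ on $\Sp$. For small $|\delta|$, the function $\sigma=1+\delta u$ is the support function of a smooth convex body $B$. As in Christoffel's problem \cite{Sch}, the sum of the principal radii of $\partial B$ at the outer normal $\nu$ is $\Delta\sigma+2\sigma$. Insert $\Sigma=x_0+\eps\,\partial B$ in \eqref{eq:sep}, divide by $\eps$ and let $\eps\to0$. This gives
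\[
0\le\int_{\partial B}\psi(x_0,\nu)H\,d\Ha^2=-\int_{\Sp}\psi(x_0,\cdot)(\Delta\sigma+2\sigma)=-\delta\int_{\Sp}\psi(x_0,\cdot)(\Delta u+2u),
\]
where we used that $\psi$ is odd. As $\delta$ has either sign, $(\Delta+2)\psi(x_0,\cdot)=0$. Thus $\psi(x,\nu)=X(x)\cdot\nu$ on $U\times\Sp$, with the smooth field $X(x)=\frac3{4\pi}\int_{\Sp}\psi(x,\nu)\nu$.

By \eqref{eq:bal}, the right inequality in \eqref{eq:sep} now reads $\int(\varphi-\dv_\nu X)\,dV_\Sigma\ge0$. Small thin ellipsoids show that $\varphi\ge\dv_\nu X$ on $U\times\Sp$. Since $P$ is balanced, this contradicts the left inequality.
\end{proof}

To lower the energy we replace logarithmic poles by half catenoids.

\begin{lemma}\label{lem:neck}
Fix $K\ge1$. Let $r$ be small, $s=r^{5/4}$, $0<a=|b|\le Kr^2$ and $d\in\R$. Let $R$ be smooth on $\{|y|<r\}\subset\R^2$, with $R(0)=0$, $DR(0)=0$ and $|D^2R|\le K$. Set
\[
u_0=d-b\log\frac{2|y|}a+R,\qquad u_1=d-b\arcosh\frac{|y|}a,\qquad u=\chi u_0+(1-\chi)u_1,
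\]
where the cut-off $\chi$ is $0$ for $|y|\le s$ and $1$ for $|y|\ge2s$. Then the graph of $u$ over $\{a\le|y|<r\}$ satisfies $|H|\le C$ and $\int|A|^2\le C$, where $A$ is the second fundamental form. The part over $\{|y|\le2s\}$ has area $O(s^2)$. On the rest, $|Du|\le Cr^{3/4}$ and $H=\Delta R+O(r)$ for the upward normal. The constants depend only on $K$.
\end{lemma}
\begin{proof}
Over $\{|y|\le s\}$ the graph is part of a catenoid, so $H=0$, $\int|A|^2\le8\pi$, and the area is $O(s^2)$. We have $\arcosh t=\log2t+O(t^{-2})$, with corresponding bounds for the derivatives. Since $a^3\le Cs^4$, this gives $|D^i(u_0-u_1)|\le Cs^{2-i}$ for $s\le|y|\le2s$ and $i=0,1,2$. Hence $\Delta u$ is bounded there, while $\Delta u=\Delta R$ for $|y|\ge2s$. For $|y|\ge s$ we have $|Du|\le Cr^2/|y|\le Cr^{3/4}$ and $|D^2u|\le Cr^2/|y|^2\le Cr^{-1/2}$. Therefore $|H-\Delta u|\le C|Du|^2|D^2u|\le Cr$, and $\int_{|y|\ge s}|D^2u|^2\le C$.
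\end{proof}

We call the boundary circle over $\{|y|=a\}$ the \emph{waist}. Its \emph{position} is the point of $Z$ formed by its centre and the upward direction.

Let now $p$ be a point of an oriented surface $\Sigma$. Let $D\subset\Sigma$ be the graph of a function $f$ over the disc of radius $r$ in the tangent plane at $p$, with $\nu(p)$ pointing upward. For $c\neq0$ in a fixed bounded set, apply Lemma~\ref{lem:neck} with
\[
b=\frac{cr^2}2,\qquad R=f+\frac c4|y|^2,\qquad d=d(c):=b\Big(\log\frac{2r}{|b|}-\frac12\Big).
\]
Then $u_0-f=b\log(r/|y|)+\frac c4(|y|^2-r^2)$ vanishes to first order on $|y|=r$. We can thus cut this difference off in $r-s\le|y|\le r$ and keep the second derivatives bounded. The result is a piece $D(c)$ that agrees with $D$ near $\partial D$. We put $D(0)=D$ and $d(0)=0$. As $r\to0$, uniformly in $p$ and $c$:
\begin{itemize}
\item[(a)] $D(c)$ lies within $O(r)$ of $p$ and has area $\pi r^2+o(r^2)$ and bounded mean curvature. Outside a set of area $o(r^2)$ we have $\nu=\nu(p)+o(1)$ and $H=H(p)+c+o(1)$.
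\item[(b)] For $c\ne0$ the waist has radius $|c|r^2/2$ and position $T_{d(c)}(p,\nu(p))$, where $T_d(x,\nu):=(x+d\nu,\nu)$. The half catenoid lies below the waist if $c>0$ and above it if $c<0$.
\item[(c)] $d(-c)=-d(c)$ and $d(c)=o(1)$.
\end{itemize}
The maps $T_d$ preserve $dz$ and commute with $G$. The next proposition is the central step. It removes a fixed fraction of the excess of $\W$ over $Q$.

\begin{prop}\label{prop:round}
Let $\Sigma$ be a surface and $\rho$ a mollifier with $\gamma\Sigma\subset U$ for all $\gamma\in\spt\rho$. Then
\[
\Big(\rho*P_\Sigma,\ \tfrac78\W(\Sigma)+\tfrac18Q(\rho*P_\Sigma)\Big)\in\K(U).
\]
\end{prop}
\begin{proof}
The claim is homogeneous. We may therefore replace $\Sigma$ by its oriented double cover, whose points are the points of $\Sigma$ together with a unit normal. Write $z(p)=(p,\nu(p))$ and
\[
f_l(z):=\int_\Sigma\omega(z,z(p))H(p)^l\,d\Ha^2(p),\qquad l=0,1,2 .
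\]
Then $f_0$ and $f_1$ are the densities of $\rho*V_\Sigma$ and $\rho*J_\Sigma$, and
\begin{equation}\label{eq:var}
\W(\Sigma)-Q(\rho*P_\Sigma)=\int_{\{f_0>0\}}\frac{f_0f_2-f_1^2}{f_0}\,dz .
\end{equation}

\emph{Step 1: Discs.} For small $r$ choose points $p_1,\dots,p_N\in\Sigma$ at intrinsic distance at least $3r$ from each other, such that
\begin{equation}\label{eq:net}
\pi r^2\sum_i\delta_{p_i}\to\tfrac14\Ha^2\lfloor\Sigma\qquad\text{as }r\to0 .
\end{equation}
To do so, exhaust $\Sigma$ by disjoint, almost isometric coordinate patches and use square lattices of mesh $2\sqrt\pi\,r>3r$. The discs $D_i$ around the $p_i$ are disjoint. Put
\[
z_i=z(p_i),\quad H_i=H(p_i),\quad c_{ij}=\tfrac12(H_j-H_i),\quad d_{ij}=d(c_{ij}),\quad v=\pi r^2\sum_j\omega(\cdot,z_j).
\]
Then $c_{ij}$ and $d_{ij}$ are antisymmetric, and $v\to f_0/4$ uniformly.

\emph{Step 2: Labels.} Fix $\eta>0$ and set
\[
q_{ij}(z):=\frac{\pi r^2\,\omega(T_{2d_{ij}}z,z_j)}{v(T_{d_{ij}}z)+\eta}.
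\]
By (c) and uniform continuity, $\sum_jq_{ij}(z)\le(v(z)+o(1))/(v(z)+\eta-o(1))\le1$ for small $r$. Draw $\gamma\in G$ with law $\rho$. Given $\gamma$, give each index $i$ the label $j$ with probability $q_{ij}(\gamma z_i)$, and no label with the remaining probability. If $i$ has label $j$, we intend to replace $\gamma D_i$ by $\gamma D_i(c_{ij})$, and we speak of a waist of type $(i,j)$. Its position is $T_{d_{ij}}\gamma z_i$. On the event that $i$ has label $j$, this position has the density
\[
\sigma_{ij}(z)=\frac{\pi r^2\,\omega(T_{-d_{ij}}z,z_i)\,\omega(T_{d_{ij}}z,z_j)}{v(z)+\eta}.
\]
The point of this choice is that $\sigma_{ij}=\sigma_{ji}$.

\emph{Step 3: Gluing.} Keep $r$ fixed and take $n$ independent labelled copies $\gamma_1\Sigma,\dots,\gamma_n\Sigma$. By the law of large numbers we can fix a realization with two properties as $n\to\infty$. The empirical measure of the $\gamma_l$ converges to $\rho$. For every $(i,j)$, the counting measure of the positions of type $(i,j)$, divided by $n$, converges to $\sigma_{ij}\,dz$.

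Let $c_{ij}\ne0$. By partitioning $Z$ into small cells, we can match all but $o(n)$ waists of type $(i,j)$ bijectively with waists of type $(j,i)$ whose positions are at distance $o(1)$. We carry out the replacement only for matched waists. By (b), two matched half catenoids have the same waist radius and lie on opposite sides. A rigid motion that is $o(1)$-close to the identity carries one waist exactly onto the other. We apply it to the first piece near its waist, and interpolate to the identity with a fixed cut-off on that piece. Only finitely many shapes occur, so this is a perturbation of size $o(1)$ in $C^2$. The two halves now form a smooth catenoid. For small $r$ and large $n$ we obtain a closed surface $\Sigma_n\subset U$. Let $(P_r,e_r)\in\K(U)$ be a limit point of $\frac1n(P_{\Sigma_n},\W(\Sigma_n))$, and write $P_r=(V_r,J_r)$.

\emph{Step 4: The limit $r\to0$.} Let $\varphi$ be even, $\psi$ odd, and both continuous. By (a), a replacement of type $(i,j)$ at the position $z$ changes $\int\varphi\,dV$, $\int\psi\,dJ$ and $\W$ by
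\[
0,\qquad \pi r^2c_{ij}\psi(z),\qquad \pi r^2(2H_ic_{ij}+c_{ij}^2),
\]
respectively, up to errors $o(r^2)$. There are at most $N=O(r^{-2})$ replacements per copy. Hence $V_r\to\rho*V_\Sigma$. Also $J_r\to\rho*J_\Sigma$, because $\sum_{i,j}c_{ij}\sigma_{ij}=0$. Symmetrizing in $i,j$ turns $2H_ic_{ij}+c_{ij}^2$ into $-c_{ij}^2$. Together with \eqref{eq:net} this gives
\[
e_r=\W(\Sigma)-\pi r^2\sum_{i,j}c_{ij}^2\int\sigma_{ij}\,dz+o(1)\ \longrightarrow\ \W(\Sigma)-\frac18\int\frac{f_0f_2-f_1^2}{f_0+4\eta}\,dz .
\]
We let $\eta\to0$ and use \eqref{eq:var} and the closedness of $\K(U)$.
\end{proof}

In order to iterate, we have to control $Q$ where the mollified density is small.

\begin{lemma}\label{lem:buffer}
Let $U'\subset\subset U$, and let $\rho$ be a mollifier with $\gamma\gamma'\overline{U'}\subset U$ for all $\gamma,\gamma'\in\spt\rho$. Let $P$ be supported in $\overline{U'}\times\Sp$. Suppose that $\Sigma_k\subset U'$ and that $t_k\,\rho*P_{\Sigma_k}\to\rho*P$ uniformly. Then there are $t_k'>0$ and surfaces $\Sigma_k'$, with $\gamma\Sigma_k'\subset U$ for $\gamma\in\spt\rho$, such that $t'_k\,\rho*P_{\Sigma'_k}\to\rho*P$ uniformly and
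\[
t_k'\W(\Sigma_k')-t_k\W(\Sigma_k)\to0,\qquad\limsup_{k\to\infty}Q(t_k'\,\rho*P_{\Sigma_k'})\le Q(P).
\]
\end{lemma}
\begin{proof}
The mollified pairs are supported in $L\times\Sp$, where $L$ is the compact set $\spt\rho\cdot\overline{U'}$. Since $\omega(z,z)>0$, there is a finite union $B$ of small spheres such that $\rho*V_B$ has positive density on $L\times\Sp$ and $\spt\rho\cdot B\subset U$. For fixed $\eta>0$, uniform convergence gives
\[
Q\big(\rho*(t_kP_{\Sigma_k}+\eta P_B)\big)\to Q\big(\rho*(P+\eta P_B)\big)\le Q(P)+\eta\W(B).
\]
Let $\eta_k\to0$ slowly, and increase $\eta_k$ slightly so that $\eta_k/t_k$ is rational. By subadditivity this raises $Q$ by $o(1)$ at most. Then write $t_kP_{\Sigma_k}+\eta_kP_B$ as $t_k'P_{\Sigma_k'}$.
\end{proof}

\begin{prop}\label{prop:imm}
If $P$ is balanced and supported in $U\times\Sp$, and $Q(P)<\infty$, then $(P,Q(P))\in\K(U)$.
\end{prop}
\begin{proof}
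We first show, for any pair $P$ and any $U'\subset\subset U$, that
\begin{equation}\label{eq:iter}
(P,e)\in\K(U')\quad\Longrightarrow\quad(P,Q(P))\in\K(U).
\end{equation}
Let $t_k,\Sigma_k$ be as in the definition of $\K(U')$, and let $\rho$ have small support. The mollified densities converge uniformly. Apply Lemma~\ref{lem:buffer}, and then Proposition~\ref{prop:round} to each $\Sigma_k'$. Letting $k\to\infty$ we obtain $(\rho*P,\frac78e+\frac18Q(P))\in\K(U)$. Shrinking $\spt\rho$ gives $(P,\frac78e+\frac18Q(P))\in\K(U)$. We repeat this $l$ times along a chain of open sets between $U'$ and $U$. The resulting energy is $Q(P)+(\frac78)^l(e-Q(P))$, and $l\to\infty$ proves \eqref{eq:iter}.

Now let $P$ be as in the statement. Choose $U'\subset\subset U$ such that $P$ is supported in $U'\times\Sp$, and let $\rho$ have small support. Lemma~\ref{lem:HB} in $U'$ and Lemma~\ref{lem:buffer} give pairs $P_k=t_k'\,\rho*P_{\Sigma_k'}\to\rho*P$ with $\limsup Q(P_k)\le Q(P)$. By Proposition~\ref{prop:round}, $(P_k,e_k)\in\K(U_k)$ for some finite $e_k$ and some $U_k\subset\subset U$. By \eqref{eq:iter}, $(P_k,Q(P_k))\in\K(U)$. Let $k\to\infty$ and then shrink $\spt\rho$.
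\end{proof}

We next remove self-intersections, starting with the case without triple points.

\begin{lemma}\label{lem:scherk}
Let $\Sigma$ be an oriented surface whose only self-intersections are transversal double curves. For small $\tau$ there is an embedded surface $\Sigma_\tau$ that agrees with $\Sigma$ outside the $C\sqrt\tau$-neighbourhood of these curves. Inside this neighbourhood it has area at most $C\sqrt\tau$ and satisfies $|H|\le C$, with $C$ independent of $\tau$. If the image of $\Sigma$ is connected, so is $\Sigma_\tau$.
\end{lemma}
\begin{proof}
The double curves are finitely many disjoint circles. Let $\Gamma$ be one of them, and decrease $\tau$ slightly so that its length is a multiple of $2\pi\tau$. Label the two sheets along $\Gamma$ so that $\nu_1\times\nu_2$ points along a chosen orientation of $\Gamma$. Let $d_1,d_2$ be the signed distances to the sheets, and let $s$ be the arclength parameter of the nearest point on $\Gamma$. Define $\theta(s)\in(0,\pi/2)$ by $\nu_1\cdot\nu_2=-\cos2\theta$. Near $\Gamma$ we use the coordinates
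\[
\xi=\frac{d_1+d_2}{\sin2\theta},\qquad\eta=\frac{d_2-d_1}{\sin2\theta},\qquad s .
\]
In these coordinates $\Sigma=\{|\xi|=|\eta|\}$, and the Euclidean metric is $g_{\theta(s)}+O(|\xi|+|\eta|)$, where $g_\theta=\cos^2\theta\,d\xi^2+\sin^2\theta\,d\eta^2+ds^2$.

For constant $\theta$, zero is a regular value of
\[
F_\theta(\xi,\eta,s)=\cos^2\theta\cosh\xi-\sin^2\theta\cosh\eta-\cos s ,
\]
and $\{F_\theta=0\}$ is Scherk's singly periodic minimal surface for the flat metric $g_\theta$; see \cite{Kap}. For $|\eta|\ge R$, with $R$ large and fixed, it consists of four wings $|\xi|=|\eta|+w(\theta,|\eta|,s)$, where
\[
w(\theta,\eta,s)=\arcosh\Big(\tan^2\theta\cosh\eta+\frac{\cos s}{\cos^2\theta}\Big)-\eta .
\]
The function $w-2\log\tan\theta$ and all its derivatives are $O(e^{-\eta})$, locally uniformly in $\theta$. Put $v=\tau w(\theta(s),|\eta|/\tau,s/\tau)$. We define $\Sigma_\tau$ near $\Gamma$ by
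\[
F_{\theta(s)}(\xi/\tau,\eta/\tau,s/\tau)=0\quad\text{for }|\eta|\le\sqrt\tau,\qquad|\xi|=|\eta|+\chi v\quad\text{for }|\eta|\ge\sqrt\tau,
\]
where $\chi$ cuts off between $|\eta|=\sqrt\tau$ and $|\eta|=2\sqrt\tau$. We estimate the mean curvature in three regions.

For $|\eta|\le R\tau$, magnify by $1/\tau$ around a point of $\Gamma$. On bounded sets, the defining function and the metric then differ from those with frozen $\theta$ by $O(\tau)$ in $C^2$. So the magnified surface is regular and has mean curvature $O(\tau)$, which means $|H|\le C$. This region has area $O(\tau)$.

For $R\tau\le|\eta|\le\sqrt\tau$, the mean curvature of a wing has the form $\sum\alpha^{ij}D_{ij}v+O(1)$, where $\alpha^{ij}$ depends smoothly on $Dv$ and on the metric. Freezing $\theta$ changes $Dv$ by $O(\tau)$ and $D^2v$ by $O(1)$. Replacing the metric by $g_\theta$ changes $\alpha^{ij}$ by $O(|\eta|)$. After these changes the sum vanishes by minimality. Hence
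\[
|H|\le C+C(|\eta|+\tau)\tau^{-1}e^{-|\eta|/\tau}\le C .
\]

For $\sqrt\tau\le|\eta|\le2\sqrt\tau$ we have $|v|+|Dv|\le C\tau$ and $|D^2v|\le C$, so $|D^2(\chi v)|\le C$ and again $|H|\le C$. The last two regions have area $O(\sqrt\tau)$.

The surface is embedded, being a regular level set continued by disjoint graphs. Each point of a slice $\{s=\text{const}\}$ is joined within that slice to a wing. The slices with $\cos(s/\tau)=1$ and with $\cos(s/\tau)=-1$ join the four wings in two different pairings. So the inserted piece is connected, which gives the last assertion.
\end{proof}

\begin{prop}\label{prop:emb}
For every surface $\Sigma\subset U$ there are embedded surfaces $\Sigma_k\subset U$ with $V_{\Sigma_k}\to4V_\Sigma$ and $\W(\Sigma_k)\to4\W(\Sigma)$.
\end{prop}
\begin{proof}
Pass to the oriented double cover, which accounts for a factor $2$. Immersions with normal crossings are dense in $C^\infty$ \cite[Chapter III, \S3]{GG}. So we may assume that the self-intersections are transversal double curves and finitely many triple points with linearly independent normals.

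We first make the triple points flat and orthogonal. Let the origin be a triple point. Let $\Phi$ be a local diffeomorphism that fixes the origin and maps the coordinate planes to the three sheets, with $L=D\Phi(0)$ of positive determinant. Choose a smooth path $L_t$ of invertible matrices with $L_t=L$ for $t\le0$ and $L_t=\mathrm{Id}$ for $t\ge1$. On $\delta\le|x|\le2\delta$ interpolate between $Lx$ and $\Phi$. On $|x|\le\delta$ replace $\Phi$ by
\[
x\mapsto L_{t(x)}x,\qquad t(x)=T^{-1}\log(\delta/|x|).
\]
For small $\delta$ and large $T$, the differential of the new map and its inverse are uniformly bounded. The map agrees with $\Phi$ for $|x|\ge2\delta$, so it is a diffeomorphism onto the same image. Its second derivatives are bounded on the annulus, are at most $C/(T|x|)$ for $\delta e^{-T}\le|x|\le\delta$, and vanish further inside. Replacing the sheets by the new images of the coordinate planes thus changes the area by $O(\delta^2)$ and $\W$ by $O(\delta^2+1/T)$.

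We may now assume that, in a ball of radius $\varrho$ around each triple point, $\Sigma$ consists of the coordinate planes. For small $a>0$ we define a function $u$ on $\Sigma$. On the sheet $\{x_3=0\}$ of each such ball, with $y=(x_1,x_2)$, remove the disc $|y|<a$ and put $u=a\arcosh(|y|/a)$ for $a\le|y|\le\varrho/4$. Interpolate to the value $a/2$ on $\varrho/4\le|y|\le\varrho/2$, and put $u=a/2$ everywhere else. The two normal graphs $p\pm u(p)\nu(p)$ join along the waists to form a closed orientable surface. It is minimal over the sets $|y|\le\varrho/4$, and elsewhere $u\to0$ in $C^2$. So its varifold and its energy converge to twice those of $\Sigma$ as $a\to0$.

This surface has no triple points. Away from the old ones this follows from transversality and $u>0$. Near an old one, the planes $x_1=\pm a/2$ and $x_2=\pm a/2$ meet in lines with $|y|=a/\sqrt2<a$, and these pass through the hole of the catenoid. The planes are transversal to the catenoid, also at its waist. Lemma~\ref{lem:scherk} and a diagonal argument finish the proof.
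\end{proof}

The last ingredient absorbs the spontaneous curvature.

\begin{lemma}\label{lem:double}
Let $\Sigma$ be a connected embedded surface and $c>0$. There are connected embedded surfaces $\Sigma_k$, whose inner regions lie within distance $1/k$ of $\Sigma$, such that $V_{\Sigma_k}\to2V_\Sigma$ and $\int_{\Sigma_k}(H-c)^2\to2\W(\Sigma)$. Here $H$ refers to the inner normal.
\end{lemma}
\begin{proof}
Let $g$ be the $\Z^2$-periodic solution of $\Delta g=2\pi(\sum_{y\in\Z^2}\delta_y-1)$. It is even, so we can normalize it by $g(y)=\log|y|+O(|y|^2)$. For small $\ell$ put $a=c\ell^2/2\pi$ and $\delta=a\log(2\ell/a)$. The function $\delta+ag(y/\ell)$ has Laplacian $-c$ away from $\ell\Z^2$. Near each lattice point it has the form $u_0$ of Lemma~\ref{lem:neck}, with $r=\ell/4$, $b=-a$ and $d=0$.

Fix $\eps>0$. Cover $\Sigma$, up to area $\eps$, by finitely many disjoint patches $f(Y)$. Here $Y$ is a closed square and $f$ is a conformal chart whose length factor $\lambda$ satisfies $|\lambda-1|\le\eps$. Extend $\lambda$ to a smooth positive function on $\Sigma$. Let $Y_\ell$ be the union of the squares of side $\ell$ that are centred in $\ell\Z^2$ and contained in $Y$. On $Y_\ell$ set $u=\delta+a\chi g(y/\ell)$, where $\chi$ cuts off within distance $\ell/4$ of $\partial Y_\ell$, and modify $u$ near the lattice points as in Lemma~\ref{lem:neck}. On the rest of $\Sigma$ set $u=\delta$. Then $0\le u\le C\ell^2\log(1/\ell)$, and $u$ vanishes only on the waists. With a unit normal $n$ of $\Sigma$, the points $p\pm\lambda un$ form a connected embedded surface that bounds a thin perforated layer.

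Over a patch, this surface is the image of $M=\{|t|=u(y)\}$ under $(y,t)\mapsto f(y)+\lambda t\,n$. The Euclidean metric pulls back to $\lambda^2(dy^2+dt^2)+O(|t|)$. Hence
\[
H=\lambda^{-1}H_M+O(|t||A_M|)+B(y,t,\nu_M),
\]
where the subscript refers to the flat metric and the continuous function $B$ collects the Christoffel symbols. Applying the same formula to $\{t=0\}$ gives $B(y,0,\pm e_3)=\pm H_\Sigma$.

By Lemma~\ref{lem:neck}, $\int_M|A_M|^2\le C\ell^{-2}$, so the middle term tends to zero in $L^2$. Moreover $H_M$ is bounded. Outside a set whose area tends to zero, $\nu_M$ becomes vertical and $H_M\to c$. The mean curvatures of the two sheets therefore tend to $c/\lambda\pm H_\Sigma$ over the patches, and to $\pm H_\Sigma$ elsewhere. The limit of $\int(H-c)^2$ is $2\W(\Sigma)+O(\eps)$, and the varifolds converge to $2V_\Sigma$. Finally let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
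By Theorem~\ref{thm:lower}, which is proved independently below, it is enough to bound the $\limsup$ of the energies. Let $V^t$ be the image measure of $V$ under $(x,\nu)\mapsto(tx,\nu)$. Then
\begin{equation}\label{eq:dil}
\F(V^t)=t^{-2}\F(V).
\end{equation}
This reduces the star-shaped case to the case that $V$ is supported in $\Omega\times\Sp$. By Propositions \ref{prop:F}, \ref{prop:imm} and \ref{prop:emb} there are embedded surfaces $\Sigma\subset\Omega$ for which $V_\Sigma/|\Sigma|$ is arbitrarily close to $V$ and $\W(\Sigma)/|\Sigma|$ exceeds $\F(V)$ by arbitrarily little. Fix such a $\Sigma$ and $\eps>0$. By a diagonal argument it suffices to find $\Sigma_S\in\Ms_S$ with
\begin{equation}\label{eq:goal}
\frac{V_{\Sigma_S}}S\to\frac{V_\Sigma}{|\Sigma|},\qquad\limsup_{S\to\infty}\frac{\E(\Sigma_S)}S\le\frac{\W(\Sigma)}{|\Sigma|}+C\eps ,
\end{equation}
where $C$ does not depend on $\eps$.

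Let $N\subset\subset\Omega$ be a smooth tubular neighbourhood of $\Sigma$. As $\Omega$ is connected, it contains an embedded arc that crosses every component of $\Sigma$ and of $\partial N$ transversally. Let $T\subset\subset\Omega$ be a smooth tube around this arc, so thin that $|\Sigma\cap\overline T|\le\eps^2|\Sigma|$ and that each of these components has points inside and outside of $\overline T$.

Put $n=\lfloor S/(2|\Sigma|)\rfloor$ and take $n$ disjoint parallel surfaces of $\Sigma$ within distance $1/n$. If $H_0\ne0$, replace each of their components by a surface from Lemma~\ref{lem:double} with $c=|H_0|$. If $H_0=0$, replace it by two nearby parallel surfaces. We choose these approximations so close that the thin layers are disjoint, the total errors in area and energy are at most one, and $V_M/S\to V_\Sigma/|\Sigma|$ for their union $M$.

If $H_0\ge0$, let $E$ be the union of the layers. If $H_0<0$, let $E$ be their complement in $N$, and add $\partial N$ to $M$. In both cases $M=\partial E$, and with the inner normal of $E$,
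\[
|M|=S+O(1),\qquad\int_M(H-H_0)^2=2n\W(\Sigma)+O(1).
\]
After an arbitrarily small translation of $T$, the surface $\partial T$ meets $M$ transversally and meets every component of $M$. Lemma~\ref{lem:scherk}, with $\tau$ small depending on $S$, turns $M\cup\partial T$ into a connected embedded surface of area $S+O(1)$. Away from the intersection curves, its inner region is the symmetric difference of $E$ and $T$, as one sees by counting crossings along a path to infinity. So on $M$ the sign of $H$ is reversed only inside $T$. This changes the energy by at most
\[
4|H_0|\,\W(M)^{1/2}|M\cap T|^{1/2}\le C\eps S+o(S).
\]
The surface $\partial T$ contributes $O(1)$. Finally, a dilation by a factor $1+O(1/S)$ makes the area equal to $S$. It keeps the surface in $\Omega$ and changes $\E$ by $O(1)$. This proves \eqref{eq:goal}.
\end{proof}

\section{Lim\,inf inequality and duality}
\begin{proof}[Proof of Theorem \ref{thm:lower}]
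Compactness is clear, since the $V_{\Sigma_k}/S_k$ are probability measures on $\overline\Omega\times\Sp$. Let $X\in C_c^1(\R^3;\R^3)$, and let $E_k$ be the inner region of $\Sigma_k$. We integrate the inequality
\[
(H-H_0)^2\ge-(H-H_0)X\cdot\nu-\tfrac14(X\cdot\nu)^2
\]
over $\Sigma_k$. By \eqref{eq:bal} and the divergence theorem,
\[
\E(\Sigma_k)\ge\int\Big(\dv_\nu X-\tfrac14(X\cdot\nu)^2\Big)\,dV_{\Sigma_k}-H_0\int_{E_k}\dv X\,dx .
\]
The last term is bounded independently of $k$. Divide by $S_k$, pass to the limit, and take the supremum over $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:value}]
Let $\Lambda^*$ be the infimum of $\F$ over varifolds of mass one supported in $\Omega\times\Sp$. It is finite, because $\Omega$ contains a sphere. Proposition~\ref{prop:F} gives $\W(\Sigma)\ge\Lambda^*|\Sigma|$ for all surfaces in $\Omega$. Theorem~\ref{thm:upper} gives $\limsup m_{H_0}(S)/S\le\Lambda^*$ for every $H_0$. In particular $m(S)/S\to\Lambda^*$. If $\Omega$ is star-shaped, then by \eqref{eq:dil} the infimum over $\overline\Omega\times\Sp$ is also $\Lambda^*$, and Theorem~\ref{thm:lower} yields $m_{H_0}(S)/S\to\Lambda^*$. It remains to prove that $\Lambda^*=\Lambda(\Omega)$ and that the supremum is attained.

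Suppose that $X\in L^2_{\rm loc}$ satisfies \eqref{eq:dual} in distributions. By Jensen's inequality, its standard mollifications satisfy \eqref{eq:dual} pointwise on any given compact subset of $\Omega$. After a cut-off they are admissible in the definition of $\F$. Hence $\lambda\le\Lambda^*$.

Conversely, let $L_j$ be an exhaustion of $\Omega$ by compact sets. The varifolds of mass one on $L_j\times\Sp$ form a compact convex set. The integral in the definition of $\F$ is affine and continuous in $V$, and concave in $X$. For such functions minimum and supremum can be interchanged \cite{Fan}, so
\[
\sup_X\,\min_{L_j\times\Sp}\Big(\dv_\nu X-\tfrac14(X\cdot\nu)^2\Big)=\min_V\F(V)\ge\Lambda^* .
\]
Thus there are $C^1$ fields $X_j$ that satisfy \eqref{eq:dual} on $L_j$ with $\lambda=\Lambda^*-1/j$. Averaging over $\nu$ gives $\frac23\dv X_j\ge\frac1{12}|X_j|^2-1$ on $L_j$. Testing with $\phi^2$ for $\phi\in C_c^\infty(\Omega)$ and using Young's inequality, we find that $X_j$ is bounded in $L^2_{\rm loc}(\Omega)$. By lower semicontinuity, a weak limit point satisfies \eqref{eq:dual} with $\lambda=\Lambda^*$.
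\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pf}]
We use two facts from \cite[Theorems 3 and 4]{DMR} and the compactness remark that follows them. First, every $\Sigma\in\Ms_S$ admits phase fields whose energies $\E_{\eps,S}$ converge to $\W(\Sigma)$. This gives the upper estimate. Second, along a subsequence, the diffuse area measures of phase fields with bounded energy converge to an integral varifold $\mu$ in $\overline\Omega$. It has mass $S$, and $\int|\vec H|^2d\mu$ is at most the $\liminf$ of the energies. The same holds for limits of minimizing sequences in $\Ms_S$, by \cite[Proposition 1]{DMR}. For every such $\mu$, Proposition~\ref{prop:F}, \eqref{eq:dil} and the preceding proof give $\int|\vec H|^2d\mu\ge\Lambda(\Omega)S$.
\end{proof}

\section{Convex containers}
\begin{proof}[Proof of Theorem \ref{thm:convex} (i)]
Let $\lambda=\W(\partial\Omega)/|\partial\Omega|$. Slightly shrunk copies of $\partial\Omega$ show that $\Lambda(\Omega)\le\lambda$. For the converse we construct a field $X$. Let $n$ be the outer normal of $\partial\Omega$ and let $\kappa\approx2$ be the sum of its principal curvatures. Solve $\Delta\phi=\lambda-\kappa^2$ on $\partial\Omega$ with mean value zero, and set $X_0=2\kappa n+\nabla\phi$. Define $X_1$ by $X_1\cdot n=4$ and
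\[
X_1\cdot e=-n\cdot\partial_eX_0-\tfrac12(X_0\cdot e)(X_0\cdot n)\qquad\text{for tangent vectors }e .
\]
By Schauder estimates, $X_0$ and $X_1$ are close to $4n$ in $C^3$ and $C^2$, respectively. Put $X(p+tn)=X_0(p)+tX_1(p)$ in a collar of fixed width, and interpolate to $4x$ inside. Then $X$ is close to $4x$ in $C^2(\overline\Omega)$.

Let $M$ be the symmetric part of $DX+\frac14X\otimes X$, and let $f$ be $\dv X$ minus the largest eigenvalue of $M$. Inequality \eqref{eq:dual} says that $f\ge\lambda$. For the field $4x$ we would have $M=4\,\mathrm{Id}+4x\otimes x$ and $f=8-4|x|^2$, and the largest eigenvalue is simple for $x\ne0$. Hence $f$ is uniformly close to $8-4|x|^2$, and it is $C^1$-close on $\{|x|\ge\frac12\}$. By the choice of $X_1$, the normal $n$ is an eigenvector of $M$ on $\partial\Omega$. By closeness it belongs to the largest eigenvalue. Therefore
\[
f=\dv_nX_0-\kappa^2=\kappa^2+\Delta\phi=\lambda\qquad\text{on }\partial\Omega .
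\]
On $\{|x|\ge\frac12\}$ the function $f$ decreases along rays, and on $\{|x|\le\frac12\}$ we have $f\ge6>\lambda$. So $f\ge\lambda$ in $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex} (ii)]
By John's theorem, $\Omega$ contains its John ellipsoid and lies in the threefold dilate of that ellipsoid. After a rigid motion we thus have $\frac12\Pi\subset\Omega\subset3\Pi$, where $\Pi=\prod_i(-a_i,a_i)$. The constant $\Lambda$ decreases under inclusion and satisfies $\Lambda(t\Pi)=t^{-2}\Lambda(\Pi)$. It is therefore enough to treat $\Omega=\Pi$.

For the lower bound in \eqref{eq:scaling}, take $X=(c_1x_1,c_2x_2,0)$ with
\[
c_1=\tfrac12a_1^{-4/3}a_2^{-2/3}\ \ge\ c_2=\tfrac12a_1^{-2/3}a_2^{-4/3}.
\]
Then $\dv_\nu X=c_1(1-\nu_1^2)+c_2(1-\nu_2^2)$ is at least $c_2$ and at least $c_1\nu_2^2$. On the other hand,
\[
\tfrac14(X\cdot\nu)^2\le\tfrac12c_1^2a_1^2+\tfrac12c_2^2a_2^2\nu_2^2\le\tfrac14c_2+\tfrac12c_1\nu_2^2 .
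\]
Hence $\Lambda(\Pi)\ge c_2/4$.

For the upper bound, let $X$ satisfy \eqref{eq:dual}, and let $N_1,N_2,N_3>0$ have sum one. Adding the inequalities for $\nu=e_i$ with the weights $N_i$ gives
\[
\sum_i(1-N_i)\partial_iX_i\ge\lambda+\tfrac14\sum_iN_iX_i^2 .
\]
We test with $\phi^2$, integrate by parts and use Young's inequality. This yields
\[
\lambda\int\phi^2\le4\sum_i\frac{(1-N_i)^2}{N_i}\int(\partial_i\phi)^2
\]
for $\phi\in C_c^\infty(\Pi)$, and by density for $\phi=\prod_i\cos(\pi x_i/2a_i)$. With $\vartheta=(a_1/a_2)^{2/3}$ and $N_2=N_3=\vartheta/3$ we obtain
\[
\lambda\le\pi^2\Big(\frac{4\vartheta^2}{3a_1^2}+\frac6{\vartheta a_2^2}\Big)=\frac{22\pi^2}3\,a_1^{-2/3}a_2^{-4/3}.
\]

It remains to prove \eqref{eq:genus}. By the Gauss--Bonnet theorem, $I:=\int_\Sigma|A|^2=\W(\Sigma)+8\pi(g-1)$. On $\Sigma$ we have $|\nabla x_1|^2=1-\nu_1^2$ and $|\nabla^2x_1|\le|A|$. Integration by parts gives
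\[
\int_\Sigma|\nabla x_1|^4=-\int_\Sigma x_1\dv_\Sigma\big(|\nabla x_1|^2\nabla x_1\big)\le Ca_1\int_\Sigma|A||\nabla x_1|^2 ,
\]
and therefore $\int_\Sigma|\nabla x_1|^4\le Ca_1^2I$. So the steep part $\Sigma'=\{|\nu_1|\le\frac12\}$ has area at most $Ca_1^2I$.

Let $\zeta$ be a smooth, odd, nondecreasing function with $\zeta=1$ on $[\frac12,\infty)$. Apply Stokes' theorem to the form $\zeta(\nu_1)\,x_2\,dx_3$. Since $dx_2\wedge dx_3$ restricts to $\nu_1\,d\Ha^2$, we get
\[
\tfrac12|\Sigma\setminus\Sigma'|\le\int_\Sigma\zeta(\nu_1)\nu_1\le Ca_2\int_{\Sigma'}|A|\le Ca_2|\Sigma'|^{1/2}I^{1/2}\le Ca_1a_2I .
\]
Adding the two area bounds gives $S\le Ca_1a_2I$, which implies \eqref{eq:genus}.
\end{proof}

\end{document}
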